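\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Minimax Rerandomization at Every Acceptance Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Rerandomization redraws a treatment assignment until it passes a check of covariate balance. Schindl and Branson showed that the Euclidean distance is a minimax check among quadratic forms, in the limit where the acceptance probability $\alpha$ vanishes and the number of covariates $d$ stays fixed. We solve the same minimax problem for every $\alpha$ and $d$, over all acceptance rules. The solution is unique: it is a quadratic form that equalizes regret across the leading principal components and ignores the rest. At fixed $\alpha$, the regret of the Euclidean distance can exceed the minimax regret by a factor of order $\sqrt d$. We show that this order is exact and identify the asymptotic constant. We then give explicit rules whose guarantees do not depend on $d$. A closed-form quadratic form is always within an absolute constant of minimax, and becomes asymptotically minimax as its effective rank grows. A set of marginal tests on principal components is within a factor $1.44$ of minimax at $\alpha=0.01$, and its worst-case factor tends to $\pi e/6$ as $\alpha\to0$.}
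\end{abstract}

\section{Introduction}

Chance differences between the covariates of treated and control units make treatment effect estimates less precise. Rerandomization (Morgan and Rubin, 2012) limits these differences by discarding assignments until one meets a balance criterion. The experimenter must choose the fraction $\alpha$ of assignments to keep, which governs the computational cost and the randomness of the design, and a criterion for keeping them. Common criteria are quadratic forms in the covariate mean differences, such as the Mahalanobis distance and its ridge and principal component variants (Branson and Shao, 2021; Zhang, Yin and Rubin, 2024).

The best criterion depends on the coefficient vector $\beta$ that links the outcomes to the covariates, which is unknown at the design stage. Schindl and Branson (2024) therefore asked for the criterion with the smallest worst-case excess variance over an oracle who knows $\beta$. Their Theorem 6 answers that it is the Euclidean distance. That theorem compares only quadratic forms, and it rests on a first-order expansion in $\alpha^{2/d}$ with the number of covariates $d$ held fixed. This quantity is seldom small in practice: for $\alpha=0.01$ and $d=50$ it equals $0.83$.

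We remove both restrictions. First, we find the unique minimax rule among all acceptance rules, for every $\alpha$, $d$ and covariance matrix. Second, we determine how far the Euclidean distance can be from this rule. The worst ratio of regrets is $(c_\alpha+o(1))\sqrt d$ for an explicit $c_\alpha>0$, and it is approached by equicorrelated covariates. Third, we determine the minimax regret in closed form up to absolute constants, and the minimax variance up to the sharp factor $\pi e/6$. We also give two explicit rules that are nearly minimax in every dimension. Finally, we show that minimax rules remain quadratic in finite samples, and that their regret approaches the asymptotic value even when $d$ grows with the sample size.

Our results have limits. The exact minimax weights solve a concave program and are not in closed form. Except in Section~\ref{sec:finite} we work, as Schindl and Branson do, with the large-sample distribution of the estimator, and Section~\ref{sec:finite} assumes linear outcomes. Constants are claimed to be optimal only where we say so.

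Section~\ref{sec:notation} fixes notation and Section~\ref{sec:review} reviews earlier optimality results. Section~\ref{sec:main} states our results, Section~\ref{sec:example} works through an example, and Section~\ref{sec:discussion} concludes. All proofs are in the supplementary material.

\section{Notation}\label{sec:notation}

There are $n$ units with centered covariates $X_i\in\mathbb R^d$, $d\ge2$, forming the rows of $X$. Complete randomization draws $W\in\{0,1\}^n$ uniformly among vectors with $np$ ones. Let $\hat\tau$ be the difference-in-means estimator of the average effect $\tau$, and let $\xi_n=\sqrt n(\bar X_T-\bar X_C)$. We assume that the covariance $\Sigma$ of $\xi_n$ is positive definite, and write $\Sigma=\Gamma\Lambda\Gamma^T$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$.

Under the regularity conditions of Li, Ding and Rubin (2018), which are Conditions 1 and 2 of Schindl and Branson (2024), the limit law of $\sqrt n(\hat\tau-\tau)$ after rerandomization is that of $\varepsilon+\beta^T\xi$ given that $\xi$ is accepted. Here $\xi\sim\mathcal N(0,\Sigma)$, and $\varepsilon$ is an independent centered normal variable that does not depend on the criterion. We put $Z=\Lambda^{-1/2}\Gamma^T\xi\sim\mathcal N(0,I_d)$.

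Fix $\alpha\in(0,1)$. A \emph{rule} is any measurable $\varphi:\mathbb R^d\to[0,1]$ with $\E\varphi(\xi)=\alpha$; it accepts $\xi$ with probability $\varphi(\xi)$. Define
\[
C_\varphi=\alpha^{-1}\E[\xi\xi^T\varphi(\xi)],\qquad \nu_j(\varphi)=\alpha^{-1}\E[Z_j^2\varphi(\xi)].
\]
The asymptotic mean squared error is $\Var(\varepsilon)+\beta^TC_\varphi\beta$, which is the asymptotic variance when $\varphi$ is symmetric. We identify a nonzero matrix $A\succeq0$ with the rule $\one(\xi^TA\xi\le a)$, where $a$ is the $\alpha$-quantile of $\xi^TA\xi$. Euclidean Rerandomization is $A=I_d$.

Let $v_k(\alpha)$ be the mean of $\chi^2_k/k$ given that it is below its $\alpha$-quantile, and write $\nu^*=v_1(\alpha)$. An oracle who knows $\beta$ can reduce $\beta^TC_\varphi\beta$ to $\nu^*\beta^T\Sigma\beta$ and no further. The regret, the worst-case regret and the worst-case variance of a rule are
\[
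\Delta_\beta(\varphi)=\beta^T(C_\varphi-\nu^*\Sigma)\beta,\qquad
R(\varphi)=\sup_{\|\beta\|_2\le1}\Delta_\beta(\varphi),\qquad
V(\varphi)=\sup_{\|\beta\|_2\le1}\beta^TC_\varphi\beta .
\]
We write $R^*$ and $V^*$ for the infima of $R$ and $V$ over all rules. Two constants recur:
\[
\kappa=\frac{\pi e}{6}\approx1.423,\qquad
\gamma_\alpha=\frac{(1-\nu^*)v_2}{v_2-\nu^*},\quad\text{where } v_2=v_2(\alpha)=1+\frac{(1-\alpha)\log(1-\alpha)}{\alpha}.
\]
The function $\gamma_\alpha\ge1$ is bounded on $(0,1)$ and tends to $1$ as $\alpha\to0$ (Appendix~\ref{sec:lemmas}). For example, $\gamma_{0.1}\approx1.11$ and $\gamma_{0.01}\approx1.01$. Throughout, $C$ without a subscript denotes an absolute constant.

\section{Review of Optimality Results}\label{sec:review}

\subsection{Rules that use outcome information}

Liu et al.\ (2023) proved that $A=\beta\beta^T$ is optimal among all symmetric criteria when $\beta$ is known. They also proved that $A=\E[\beta\beta^T]$ minimizes the average variance under a prior on $\beta$. Lu et al.\ (2023) studied optimal weighted Euclidean distances, and Han and Deng (2026) develop data-adaptive criteria for factorial designs.

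\subsection{Euclidean Rerandomization}

Schindl and Branson (2024) computed $C_A$ for every quadratic form and showed that $C_A\preceq\Sigma$. Using an expansion of Lu et al.\ (2023), they showed that for fixed $\Sigma$ and $\alpha\to0$ the choice $A=I_d$ minimizes $\|C_A\|_F$ (their Theorem 2) and $R(A)$ (their Theorem 6). Both comparisons hold up to terms $o(\alpha^{2/d})$. To our knowledge, this is the strongest existing result on the minimax regret problem.

\subsection{Other related work}

Zhong and Rubin (2024) showed that thresholds on weighted sums of balance measures form a complete class, and that balance-table checks of the kind studied by Zhao and Ding (2024) are inadmissible. This suggests that a minimax rule should be quadratic, but does not identify it. Kallus (2021) proposed minimizing worst-case variance over designs that cap the probability of each assignment, which is the class in Section~\ref{sec:finite}, and gave a semidefinite approximation. Cytrynbaum (2024) derives a convex imbalance penalty from a set of plausible coefficients, under a different minimax formulation.

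We also borrow from outside this literature. Theorem~\ref{thm:exact} uses Wald's device of a least favorable prior. The threshold in Section~\ref{sec:water} is modeled on reverse water-filling (Cover and Thomas, 2006), and $\pi e/6$ is familiar as the loss of scalar quantization at high resolution (Gish and Pierce, 1968). Palombi, Toti and Filippini (2012) and Mukerjee and Ong (2015) study normal vectors truncated to a ball, and the latter use the log-concavity in Lemma~\ref{lem:slack}.

\section{Minimax Rerandomization}\label{sec:main}

\subsection{The minimax rule}

For a probability vector $w\in\mathbb R^d$, let $A_w=\Gamma\diag(w)\Gamma^T$, let $a_w$ be its threshold, and put
\[
G(w)=\E[\xi^TA_w\xi\mid\xi^TA_w\xi\le a_w]-\nu^*\sum_{j=1}^dw_j\lambda_j .
\]

\begin{theorem}\label{thm:exact}
For every $\alpha\in(0,1)$, $d\ge2$ and $\Sigma\succ0$, the following hold.
\begin{enumerate}
\item[(i)] $G$ is concave and has a unique maximizer $w^*$, and $R^*=G(w^*)$. Up to null sets, $A_{w^*}$ is the only rule with worst-case regret $R^*$.
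\item[(ii)] The variance factors of this rule are
\begin{equation}\label{eq:equalize}
\nu_j(A_{w^*})=\min\{1,\ \nu^*+R^*/\lambda_j\},\qquad j=1,\dots,d.
\end{equation}
Moreover, $w^*_j>0$ if and only if $(1-\nu^*)\lambda_j>R^*$, and this always holds for $j=1,2$.
\item[(iii)] Conversely, if $\nu_j(A_w)=\min\{1,\nu^*+r/\lambda_j\}$ for some $r$ and all $j$, then $w=w^*$ and $r=R^*$.
\end{enumerate}
\end{theorem}

The minimax rule thus spends nothing on a component whose regret is at most $R^*$ without any balancing. It brings every other component to regret exactly $R^*$. In particular, the number of principal components to retain is determined by the problem and needs no separate tuning.

\subsection{The regret of Euclidean Rerandomization}

We first extend Theorem 6 of Schindl and Branson (2024) to all competing rules, with a rate. We also show that it holds only as a first-order statement.

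\begin{proposition}\label{prop:small}
Fix $\Sigma$. As $\alpha\to0$, $R(I_d)/R^*=1+O(\alpha^{2/d})$. If $\Sigma$ is not a multiple of $I_d$, then for each $\alpha_0<1$ we have $R(I_d)>R^*$ for all but finitely many $\alpha\in(0,\alpha_0]$.
\end{proposition}

The convergence in Proposition~\ref{prop:small} is far from uniform. For $\sigma>0$ and independent standard normals $Z_1,Z'$, let $g_\alpha(\sigma)$ be the mean of $Z_1^2-\nu^*$ given that $Z_1^2+\sigma Z'$ is below its $\alpha$-quantile.

\begin{theorem}\label{thm:euclid}
\begin{enumerate}
\item[(i)] For all $\alpha$, $d$ and $\Sigma$, $\ R(I_d)\le(1+\gamma_\alpha\sqrt{d-1})\,R^*$.
\item[(ii)] For every fixed $\alpha\in(0,1)$,
\[
\lim_{d\to\infty}\frac1{\sqrt d}\,\sup_{\Sigma}\frac{R(I_d)}{R^*}
=c_\alpha:=\frac{\sqrt2}{1-\nu^*}\,\sup_{\sigma>0}\frac{g_\alpha(\sigma)}{\sigma}\in(0,\infty).
\]
The limit is the same if the supremum is restricted to standardized, equicorrelated covariates.
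\end{enumerate}
\end{theorem}

The loss arises because many small components, none worth balancing, together add enough noise to the Euclidean distance to hide the one that matters. By contrast, the Frobenius optimality of the Euclidean distance survives in every dimension, up to a constant.

\begin{proposition}\label{prop:frob}
For all $\alpha$, $d$, $\Sigma$ and nonzero $A\succeq0$, $\ \|C_{I_d}\|_F\le(1+2/\sqrt3)^{1/2}\|C_A\|_F<1.47\,\|C_A\|_F$.
\end{proposition}

\subsection{A closed-form quadratic form}\label{sec:water}

Let $K(r)=(r-1-\log r)/2$ be the Kullback--Leibler divergence of $\mathcal N(0,r)$ from $\mathcal N(0,1)$. Define $\theta\in(0,\lambda_1)$ as the unique solution of
\begin{equation}\label{eq:theta}
\sum_{j:\lambda_j>\theta}K(\theta/\lambda_j)=\log(1/\alpha),
\end{equation}
and set
\[
u_j=(1-\theta/\lambda_j)_+,\qquad A_\theta=\Gamma\diag(u_1,\dots,u_d)\Gamma^T,\qquad m=\sum_ju_j^2 .
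\]
We call $m$ the effective rank of $A_\theta$.

\begin{theorem}\label{thm:water}
For all $\alpha$, $d$ and $\Sigma$, the following hold.
\begin{enumerate}
\item[(i)] $\theta\le V^*\le\kappa\theta$, and neither constant can be improved.
\item[(ii)] $(6\gamma_\alpha)^{-1}(1-\nu^*)\min\{\lambda_2,\theta\}\le R^*\le\kappa(1-\nu^*)\min\{\lambda_2,\theta\}$.
\item[(iii)] $V(A_\theta)\le3\theta$, and for an absolute constant $C$,
\[
\max\left\{\frac{R(A_\theta)}{R^*},\ \frac{V(A_\theta)}{\theta}\right\}\le1+C\,\frac{\log(2+m)}{1+m}.
\]
\end{enumerate}
In addition, for fixed $\Sigma$, $R(A_\theta)/R^*=1+O(\alpha^{2/d})$ as $\alpha\to0$.
\end{theorem}

Hence $A_\theta$ is asymptotically minimax in the limit where the Euclidean distance is, and it is also within a constant of minimax for every experiment. It improves as more components are balanced, whereas the Euclidean distance may deteriorate as covariates are added. Computing $A_\theta$ takes an eigendecomposition and the solution of the scalar equation \eqref{eq:theta}.

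\subsection{Marginal tests on principal components}

A small explicit constant is available from rules that test coordinates one at a time. For $x\in(0,1)$, define $q(x)$ and $\ell(x)$ by
\[
\E[Z_1^2\mid Z_1^2\le q(x)]=x,\qquad \ell(x)=-\log\PP(Z_1^2\le q(x)).
\]
For $x\ge1$ put $q(x)=\infty$ and $\ell(x)=0$. Note that $\ell(\nu^*)=\log(1/\alpha)$.

A \emph{box rule} accepts when $Z_j^2\le q(x_j)$ for all $j$, possibly after an orthogonal rotation of $Z$. Its acceptance probability is $\exp\{-\sum_j\ell(x_j)\}$, and its variance factors are $\min\{1,x_j\}$. Let $\bar r>0$ be the unique solution of
\[
\sum_{j=1}^d\ell(\nu^*+\bar r/\lambda_j)=\log(1/\alpha).
\]
The unrotated box rule with $x_j=\nu^*+\bar r/\lambda_j$ has worst-case regret exactly $\bar r$.

\begin{theorem}\label{thm:box}
For all $\alpha$, $d$ and $\Sigma$, the following hold.
\begin{enumerate}
\item[(i)] For every rule $\varphi$ there is a box rule $\psi$ with the same acceptance probability such that $\Delta_\beta(\psi)\le\kappa\gamma_\alpha\Delta_\beta(\varphi)$ for all $\beta$ simultaneously.
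\item[(ii)] $R^*\le\bar r\le\kappa\gamma_\alpha R^*$.
\end{enumerate}
The constant in (ii) is asymptotically sharp: $\sup_{d,\Sigma}\bar r/R^*\to\kappa$ as $\alpha\to0$.
\end{theorem}

At $\alpha=0.01$ we have $\kappa\gamma_\alpha<1.44$. So although marginal tests are generally inadmissible, well-chosen ones cost little in any dimension.

\subsection{Finite samples}\label{sec:finite}

Now let a rule be any function $\varphi(W)\in[0,1]$ with mean $\alpha$ under complete randomization. This covers every design that gives no assignment more than $1/\alpha$ times its probability under complete randomization. Put $C_{n,\varphi}=\alpha^{-1}\E[\xi_n\xi_n^T\varphi(W)]$.

If $Y_i(0)=\beta^TX_i$ and the treatment effect is constant, then $\beta^TC_{n,\varphi}\beta$ is exactly $n$ times the mean squared error of $\hat\tau$. The worst-case regret is then
\[
R_n(\varphi)=\max_{\|\beta\|_2\le1}\{\beta^TC_{n,\varphi}\beta-L_n(\beta\beta^T)\},\qquad L_n(A)=\min_\psi\tr(AC_{n,\psi}).
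\]

\begin{theorem}\label{thm:finite}
\begin{enumerate}
\item[(i)] For every $n$, $X$ and $\alpha$, there are a nonzero $A_n\succeq0$ and a number $a_n$ such that every minimizer of $R_n$ accepts when $\xi_n^TA_n\xi_n<a_n$ and rejects when $\xi_n^TA_n\xi_n>a_n$.
\item[(ii)] Fix $\alpha$ and let $n\to\infty$, with $d$ and $\Sigma$ allowed to depend on $n$. If $p$ is bounded away from $0$ and $1$ and $\max_i\|X_i\|_2^2/(n\lambda_1)\to0$, then $\min_\varphi R_n(\varphi)=R^*+o(\lambda_1)$.
\end{enumerate}
\end{theorem}

For bounded standardized covariates, the last condition holds whenever $d=o(n)$.

\section{An Illustration}\label{sec:example}

Suppose the covariates are standardized with common correlation $\varrho>0$. Then $\lambda_2=\dots=\lambda_d$ and $\lambda_2/\lambda_1=(1-\varrho)/\{1+(d-1)\varrho\}$. Fix $\alpha$ and let $d\to\infty$ with $d\varrho\to\infty$ and $\sqrt d\,\varrho\to0$.

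Euclidean Rerandomization thresholds $Z_1^2+s\sum_{j\ge2}Z_j^2$ with $s=\lambda_2/\lambda_1$. The standard deviation of the second term diverges, so acceptance becomes independent of $Z_1$ and $V(I_d)/\lambda_1\to1$. In the worst case, the design is asymptotically no better than complete randomization. Mahalanobis Rerandomization, and Ridge Rerandomization with any penalty, use a larger $s$ and fail for the same reason.

On the other hand, \eqref{eq:theta} keeps $\theta/\lambda_1$ bounded away from zero, while $\lambda_2/\lambda_1\to0$. So $A_\theta$ eventually tests only the first component, and $V(A_\theta)/\lambda_1\to\nu^*$. This is the oracle's value, about $5\times10^{-5}$ at $\alpha=0.01$.

\section{Discussion and Conclusion}\label{sec:discussion}

For a given acceptance probability, the minimax rule balances the leading principal components to a common regret and leaves the others alone. The Euclidean distance is the limit of this prescription when $\alpha$ is so small that every component can be balanced tightly. Otherwise it can lose a factor of order $\sqrt d$, which the rules of Theorems~\ref{thm:water} and~\ref{thm:box} avoid.

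We leave three questions open. Can the factor $\gamma_\alpha$ be dropped from Theorem~\ref{thm:box}? Can the constant $3$ in Theorem~\ref{thm:water} be lowered to $\pi e/6$, which part (i) shows would be best possible? And how much of Theorem~\ref{thm:finite} extends to nonlinear outcomes when $d$ grows?

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Branson, Z. and Shao, S. (2021). Ridge rerandomization. \emph{J. Statist. Plann. Inference} 211, 287--314.

Cover, T. M. and Thomas, J. A. (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley.

Cytrynbaum, M. (2024). Finely stratified rerandomization designs. arXiv:2407.03279.

Diaconis, P. and Shahshahani, M. (1987). Time to reach stationarity in the Bernoulli--Laplace diffusion model. \emph{SIAM J. Math. Anal.} 18, 208--218.

Gish, H. and Pierce, J. N. (1968). Asymptotically efficient quantizing. \emph{IEEE Trans. Inform. Theory} 14, 676--683.

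Han, T. and Deng, K. (2026). Data-adaptive rerandomization for $2^K$ factorial designs. arXiv:2609.02078.

Kallus, N. (2021). On the optimality of randomization in experimental design. \emph{J. R. Stat. Soc. B} 83, 404--409.

Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.

Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization in treatment-control experiments. \emph{Proc. Natl. Acad. Sci.} 115, 9157--9162.

Liu, Z., Han, T., Rubin, D. B. and Deng, K. (2023). Bayesian criterion for re-randomization. arXiv:2303.07904.

Lu, X., Liu, T., Liu, H. and Ding, P. (2023). Design-based theory for cluster rerandomization. \emph{Biometrika} 110, 467--483.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate balance in experiments. \emph{Ann. Statist.} 40, 1263--1282.

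Mukerjee, R. and Ong, S. H. (2015). Variance and covariance inequalities for truncated joint normal distribution via monotone likelihood ratio and log-concavity. \emph{J. Multivariate Anal.} 139, 1--6.

Palombi, F., Toti, S. and Filippini, R. (2012). Numerical reconstruction of the covariance matrix of a spherically truncated multinormal distribution. arXiv:1202.1838.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math.} 34, 335--343.

Schindl, K. and Branson, Z. (2024). A unified framework for rerandomization using quadratic forms. arXiv:2403.12815.

Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8, 171--176.

Zhang, H., Yin, G. and Rubin, D. B. (2024). PCA rerandomization. \emph{Canad. J. Statist.} 52, 5--25.

Zhao, A. and Ding, P. (2024). No star is good news: a unified look at rerandomization based on $p$-values from covariate balance tests. \emph{J. Econometrics} 241, 105724.

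Zhong, Z. and Rubin, D. B. (2024). Conditionally affinely invariant rerandomization and its admissible complete class. arXiv:2402.11336.\par}

\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

Appendix~\ref{sec:lemmas} collects four lemmas, and Appendix~\ref{sec:proofs} proves the results of the main text in order. We rotate coordinates so that $\Sigma=\Lambda$, and write $r_j(\varphi)=\lambda_j\{\nu_j(\varphi)-\nu^*\}$.

We use three elementary facts.
\begin{itemize}
\item Always $R(\varphi)\ge\max_jr_j(\varphi)$. Equality holds if $\varphi$ is even in each coordinate, since $C_\varphi$ is then diagonal.
\item If, in addition, all $\nu_j\le1$, then $R(\varphi)\le(1-\nu^*)V(\varphi)$.
\item The \emph{slab rule}, which thresholds $Z_1^2$, has worst-case regret $(1-\nu^*)\lambda_2$.
\end{itemize}

\section{Technical Lemmas}\label{sec:lemmas}

The first lemma is the Neyman--Pearson argument.

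\begin{lemma}\label{lem:np}
Let $U$ be integrable, and let $\varphi,\psi$ be $[0,1]$-valued random variables with equal means. If $\psi=1$ on $\{U<a\}$ and $\psi=0$ on $\{U>a\}$, then $\E[U\varphi]-\E[U\psi]=\E[|U-a|\,|\varphi-\psi|]\ge0$.
\end{lemma}
\begin{proof}
The difference equals $\E[(U-a)(\varphi-\psi)]$, and the integrand is nonnegative.
\end{proof}

In particular, every rule satisfies $\nu_j\ge\nu^*$ and $\nu_1+\nu_2\ge2v_2$, in any rotation of $Z$. Also $v_2>\nu^*$, because a disc is not a slab. Since $x/(x-\nu^*)$ decreases in $x>\nu^*$,
\begin{equation}\label{eq:gamma}
(1-\nu^*)x\le\gamma_\alpha(x-\nu^*)\qquad\text{for all }x\ge v_2 .
\end{equation}
Taking $x=1$ gives $\gamma_\alpha\ge1$. As $\alpha\to0$, we have $\nu^*\sim\pi\alpha^2/6$ and $v_2\sim\alpha/2$, so $\gamma_\alpha\to1$. As $\alpha\to1$, the normal tail estimate gives $1-\nu^*\sim2(1-\alpha)\log\{1/(1-\alpha)\}\sim2(1-v_2)$, so $\gamma_\alpha\to2$. Being continuous, $\gamma_\alpha$ is therefore bounded.

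\begin{lemma}\label{lem:slack}
Let $Q=\sum_j\eta_jZ_j^2$, with $\eta_j\ge0$ not all zero, have distribution function $H$, and let $H(a)=\alpha$. Let $\nu_j=\E[Z_j^2\mid Q\le a]$, and let $D$ have the law of $a-Q$ given $Q\le a$.
\begin{enumerate}
\item[(i)] $H$ is log-concave.
\item[(ii)] If $\eta_j=0$ then $\nu_j=1$. Otherwise,
\[
\nu_j=\alpha^{-1}\int_0^\infty e^{-y}H(a-2\eta_jy)\,dy=1-\E e^{-D/(2\eta_j)}<1 .
\]
\item[(iii)] If $\eta_i\ge\eta_j>0$, then $\eta_i\nu_i\ge\eta_j\nu_j$ and $(\nu_i^{-1}-1)/\eta_i\ge(\nu_j^{-1}-1)/\eta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $\{(z,r):\sqrt{Q(z)}\le r\}$ is convex, and marginals of log-concave functions are log-concave (Pr\'ekopa, 1973). So $r\mapsto\log H(r^2)$ is concave and increasing. Composing it with the concave function $\sqrt x$ proves (i).

(ii) Weighting by $Z_j^2$ turns the law $\chi^2_1$ of $Z_j^2$ into $\chi^2_3$. This is the law of $Z_j^2+2\mathcal E$, where $\mathcal E$ is an independent standard exponential variable. Hence $\alpha\nu_j=\PP(Q+2\eta_j\mathcal E\le a)$. Conditioning on $\mathcal E$ gives the first formula, and conditioning on $Q$ gives the second.

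(iii) The first claim holds because $\eta(1-e^{-D/(2\eta)})$ increases in $\eta$. For the second, put $z=1/(2\eta_j)$. The two formulas in (ii) give
\[
\frac{\nu_j^{-1}-1}{\eta_j}=2\,\frac{\int_0^ae^{-zx}H'(a-x)\,dx}{\int_0^ae^{-zx}H(a-x)\,dx}.
\]
The ratio is the mean of $(H'/H)(a-x)$ under the density proportional to $e^{-zx}H(a-x)$. By (i), this function is nondecreasing in $x$. The density decreases stochastically as $z$ grows, so the ratio is nonincreasing in $z$.
\end{proof}

\begin{lemma}\label{lem:ell}
The function $\ell$ is convex and nonincreasing on $(0,\infty)$. It satisfies $\ell(x)-\ell(y)\le\frac12\log(y/x)$ for $x\le y$, and $\ell(\kappa r)\le K(r)$ for all $r>0$.
\end{lemma}
\begin{proof}
Let $P$ be the $\chi^2_1$ distribution function, and write $q=q(x)$ for $x<1$. Integration by parts gives $(1-x)P(q)=2qP'(q)$, and differentiation gives $dx/dq=(q-x)P'(q)/P(q)$. Hence
\[
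\ell'(x)=-\frac1{q-x},\qquad q'(x)=\frac{2q}{(q-x)(1-x)}>2 .
\]
So $q-x$ increases and $\ell$ is convex on $(0,1)$. It decreases to $0$ at $x=1$, so its extension by zero is also convex. The density of $|Z_1|$ is decreasing, so $x\le q/3$. Thus $-\ell'(x)\le1/(2x)$, which gives the second claim.

For the last claim, put $c=1/\kappa\in(3/5,1)$. It suffices to show that $f(x)=K(cx)-\ell(x)\ge0$ on $(0,1)$. As $x\to0$, Taylor expansion gives $q=3x+\frac65x^2+O(x^3)$ and $P(q)^2\sim6x/\pi$. Therefore $f(0+)=0$, and also $f(1-)=K(c)>0$. The derivative $f'(x)=1/(q-x)-(1-cx)/(2x)$ has the sign of
\[
U(x)=x+\frac{2x}{1-cx}-q(x).
\]
Near zero, $U(x)=(2c-\frac65)x^2+O(x^3)>0$. At any zero of $U$, the formula for $q'$ becomes $q'=(3-cx)/(1-x)$, and so
\[
U'(x)=\frac{x\,\{(5c-3)-(4c^2-2c)x-c^2(1-c)x^2\}}{(1-cx)^2(1-x)} .
\]
The expression in braces is strictly decreasing in $x\ge0$ and positive at $0$. Let $x_0$ be its positive root.

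The function $U$ has no zero in $(0,1)$ below $x_0$, since the first such zero would have $U'\le0$. At every zero beyond $x_0$ we have $U'<0$, so once $U$ is negative it stays negative. Thus $f$ first increases and then, possibly, decreases. It is therefore at least $\min\{f(0+),f(1-)\}=0$.
\end{proof}

The next lemma is the main lower bound. Its second form accounts for one coordinate exactly, which is what allows a comparison with the oracle.

\begin{lemma}\label{lem:info}
For every rule, in any rotation of $Z$,
\[
\sum_{j=1}^dK(\nu_j)\le\log(1/\alpha)\qquad\text{and}\qquad\ell(\nu_1)+\sum_{j=2}^dK(\nu_j)\le\log(1/\alpha).
\]
\end{lemma}
\begin{proof}
A law $\mu$ whose coordinates have second moments $\nu_j$ satisfies
\begin{equation}\label{eq:gibbs}
\mathrm{KL}(\mu\,\|\,\mathcal N(0,I))=\mathrm{KL}(\mu\,\|\,\mathcal N(0,\diag(\nu)))+\sum_jK(\nu_j)\ge\sum_jK(\nu_j).
\end{equation}
Let $\mu$ be the law of an accepted $Z$. Its density relative to $\mathcal N(0,I)$ is at most $1/\alpha$, which gives the first inequality.

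For the second, let $\bar\varphi=\E[\varphi\mid Z_2,\dots,Z_d]$. Lemma~\ref{lem:np}, applied conditionally, gives $\E[Z_1^2\varphi\mid Z_2,\dots,Z_d]\ge\bar\varphi\,v_1(\bar\varphi)$, where $v_1(1)=1$. So $\nu_1\ge\E_\mu v_1(\bar\varphi)$. Lemma~\ref{lem:ell} and Jensen's inequality now give
\[
\ell(\nu_1)\le\E_\mu\ell(v_1(\bar\varphi))=\E_\mu\log(1/\bar\varphi)=\log(1/\alpha)-\E_\mu\log(\bar\varphi/\alpha).
\]
The last expectation is the divergence from $\mathcal N(0,I_{d-1})$ of the law of $(Z_2,\dots,Z_d)$ under $\mu$. Applying \eqref{eq:gibbs} to that law completes the proof.
\end{proof}

\section{Proofs from the Main Text}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exact}}
\begin{proof}
Write $r(w)$ for the vector $(r_j(A_w))_j$. By Lemma~\ref{lem:np},
\[
G(w)=w^Tr(w)=\min_\varphi\sum_jw_jr_j(\varphi),
\]
and $A_w$ is the almost surely unique minimizer. So $G$ is concave. The threshold $a_w$ is continuous in $w$, and so $r(w)$ and $G(w)$ are continuous by dominated convergence.

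Let $w^*$ maximize $G$, and put $w_t=(1-t)w^*+te_j$ for $t\in(0,1)$. Then
\[
G(w^*)\ge G(w_t)=(1-t)\,w^{*T}r(w_t)+t\,r_j(w_t)\ge(1-t)G(w^*)+t\,r_j(w_t).
\]
Hence $r_j(w_t)\le G(w^*)$. Letting $t\to0$ gives $R(A_{w^*})=\max_jr_j(w^*)\le G(w^*)$.

Conversely, every rule has $R(\varphi)\ge\sum_jw_j^*r_j(\varphi)\ge G(w^*)$, with equality only if $\varphi$ agrees almost surely with $A_{w^*}$. The acceptance region determines $w^*/a_{w^*}$, and hence $w^*$. This proves (i).

Since $w^{*T}r(w^*)=\max_jr_j(w^*)=R^*$, we have $r_j(w^*)=R^*$ whenever $w_j^*>0$. In that case $\nu_j<1$ by Lemma~\ref{lem:slack}, so $(1-\nu^*)\lambda_j>R^*$. If $w_j^*=0$, then $\nu_j=1$ and $(1-\nu^*)\lambda_j=r_j(w^*)\le R^*$. If only $w_1^*$ were positive, then $R^*=r_1(w^*)=0<(1-\nu^*)\lambda_2$, a contradiction. This proves (ii).

Under the hypothesis of (iii), $r_j(w)\le r$ for all $j$. Equality holds when $w_j>0$, because then $\nu_j<1$. So $G(w)=r=R(A_w)\ge R^*$, and $w$ maximizes $G$.
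\end{proof}

From now on, write $\nu_j^\dagger=\nu_j(A_{w^*})$ and $C_j^\dagger=\lambda_j\nu_j^\dagger$. By \eqref{eq:equalize}, $\nu_j^\dagger$ is nondecreasing in $j$ and $C_j^\dagger$ is nonincreasing. Since $\nu_1^\dagger+\nu_2^\dagger\ge2v_2$, inequality \eqref{eq:gamma} gives
\begin{equation}\label{eq:second}
\nu_j^\dagger\ge v_2\quad\text{and}\quad(1-\nu^*)C_j^\dagger\le\gamma_\alpha R^*\qquad\text{for }j\ge2 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:small}}
\begin{proof}
Consider more generally the rule $\diag(w)$ with $w_j=1+O(\alpha^{2/d})$, and apply Lemma~\ref{lem:slack} with $\eta_j=w_j\lambda_j$. As $\alpha\to0$, the accepted vector $(\sqrt{w_j/a}\,\xi_j)_j$ becomes uniform on the unit ball. Hence
\[
a\asymp\alpha^{2/d},\qquad\E D\asymp a,\qquad\E D^2\sim\frac{8a^2}{(d+2)(d+4)} .
\]
Since $0\le D\le a$, part (ii) of that lemma gives
\[
w_j\lambda_j\nu_j=\tfrac12\E D-\frac{\E D^2}{8w_j\lambda_j}+O(a^3).
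\]
Also $\nu^*\sim\pi\alpha^2/6=O(a^2)$. So $r_j=\frac12\E D\,\{1+O(a)\}$ for every $j$. By Theorem~\ref{thm:exact}, $R^*\ge\sum_jw_jr_j/\sum_jw_j$. The worst-case regret of the rule is therefore $\{1+O(\alpha^{2/d})\}R^*$.

Now take all $w_j=1$ and suppose $\lambda_1>\lambda_d$. By Theorem~\ref{thm:exact}, $I_d$ can be minimax only if $r_1=r_d$. The expansion gives
\[
r_1-r_d=(\lambda_1-\lambda_d)\left\{\frac{(1+o(1))\,a^2}{(d+2)(d+4)\lambda_1\lambda_d}-\nu^*\right\}.
\]
For $d\ge3$ the first term in braces dominates. For $d=2$ we have $\alpha\sim a/(2\sqrt{\lambda_1\lambda_2})$, so the braces are asymptotic to $(1-\pi)\alpha^2/6$. In both cases $r_1\ne r_d$ for all small $\alpha$.

Finally, $H(a)$ and $\alpha\nu_j$ are integrals over a ball of radius $\sqrt a$. Rescaling to the unit ball shows that they are real analytic in $a>0$, and $H'>0$. The same holds for the quantities defining $\nu^*$. So $r_1-r_d$ is real analytic in $\alpha\in(0,1)$, and it has finitely many zeros in $(0,\alpha_0]$.
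\end{proof}

\subsection{Proof of Theorem~\ref{thm:euclid}}
\begin{proof}
Let $\nu_j=\nu_j(I_d)$, $C_j=\lambda_j\nu_j$ and $b_j=1/C_j-1/\lambda_j$. By Lemma~\ref{lem:slack}(iii), both $C_j$ and $b_j$ are nonincreasing in $j$.

(i) Let $r=R(I_d)=C_i-\nu^*\lambda_i$, so that $r\le(1-\nu^*)C_i$. Put $B=\gamma_\alpha R^*/(1-\nu^*)$. We may assume $r>\gamma_\alpha R^*$. Then \eqref{eq:second} gives $C_i>B\ge C_j^\dagger$ for all $j\ge2$. By Lemma~\ref{lem:np}, $\sum_jC_j\le\sum_jC_j^\dagger$, and hence
\[
r-R^*\le C_i-C_i^\dagger\le\sum_{j\ne i}(C_j^\dagger-C_j).
\]
We bound the terms of this sum in three cases.
\begin{itemize}
\item If $j=1\ne i$, the term is at most $R^*$, because $C_1\ge\nu^*\lambda_1$.
\item If $2\le j<i$, the term is negative, because $C_j\ge C_i>B$.
\item If $j>i$, then $C_j^\dagger\le\lambda_j$ gives $1/C_j-1/C_j^\dagger\le b_j\le b_i=(1-\nu_i)/C_i\le(1-\nu^*)^2/r$. If the term is positive, then $C_j<C_j^\dagger\le B$, so it is at most $b_iB^2\le(\gamma_\alpha R^*)^2/r$.
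\end{itemize}
Thus $x=r/R^*$ satisfies $x(x-1)\le\gamma_\alpha^2(d-1)$ if $i=1$, and $x(x-2)\le\gamma_\alpha^2(d-2)$ if $i\ge2$. Since $\gamma_\alpha\ge1$, each inequality implies $x\le1+\gamma_\alpha\sqrt{d-1}$.

(ii) Normalize $\lambda_1=1$. Put $N=\sum_{j\ge2}\lambda_j(Z_j^2-1)$, $\sigma_d^2=\Var(N)$ and $\delta=\nu_1-\nu^*$. Euclidean Rerandomization thresholds $Z_1^2+N$. If $\lambda_2\to0$ and $\sigma_d\to\sigma\in(0,\infty)$, then $N$ converges in law to $\sigma Z'$ by Lindeberg's theorem, and so $\delta\to g_\alpha(\sigma)$. Also $g_\alpha(\sigma)>0$ by Lemma~\ref{lem:np}.

\emph{Lower bound.} Take $\lambda_2=\dots=\lambda_d=\sigma/\sqrt{2(d-1)}$. For large $d$ this is, up to scale, the spectrum of an equicorrelation matrix. The slab rule gives $R^*\le(1-\nu^*)\lambda_2$, while $R(I_d)\ge\delta\to g_\alpha(\sigma)$. Since $\sigma$ is arbitrary, the lower limit is at least $c_\alpha$. By (i), $c_\alpha$ is finite.

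\emph{Upper bound.} Take a sequence of matrices, with $d\to\infty$, along which $R(I_d)/(\sqrt d\,R^*)$ has a positive limit. We show that this limit is at most $c_\alpha$.

By \eqref{eq:second}, $R^*\ge(v_2-\nu^*)\lambda_2$, while $r_j(I_d)\le\lambda_2$ for $j\ge2$. Since $R(I_d)/R^*\to\infty$, eventually $R(I_d)=\delta\le1$. Therefore $R^*\to0$ and $\lambda_2\to0$. Then $\nu_1^\dagger\to\nu^*$, so Lemma~\ref{lem:info} gives $K(\nu_2^\dagger)\to0$. Consequently $R^*\ge(1-\nu^*-o(1))\lambda_2$. As $\sigma_d\le\sqrt{2d}\,\lambda_2$, we obtain
\[
\frac{R(I_d)}{\sqrt d\,R^*}\le(1+o(1))\,\frac{\sqrt2}{1-\nu^*}\,\frac{\delta}{\sigma_d}.
\]
Pass to a subsequence with $\sigma_d\to\sigma\in[0,\infty]$. If $0<\sigma<\infty$, the limit of the right side is at most $c_\alpha$. If $\sigma=\infty$, it is zero.

If $\sigma=0$, the Euclidean rule $\varphi$ converges in $L^2$ to the slab rule $\psi$. Lemma~\ref{lem:np} gives $\E[(Z_1^2+N)(\varphi-\psi)]\le0$, so
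\[
\alpha\delta\le\E[N(\psi-\varphi)]\le\sigma_d\|\varphi-\psi\|_{L^2}=o(\sigma_d).
\]
The limit is again zero, which completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:frob}}
\begin{proof}
Keep $C_j$ and $b_j$ as above, and rescale $\Sigma$ so that $C_1=1$. Then $C_j\le1$ and $b_j\le b_1\le1$. Let $c_j=(C_A)_{jj}$. Since $C_A\preceq\Sigma$ (Schindl and Branson, 2024, Theorem 1), we have $c_j\le\lambda_j$, and hence $c_j-C_j\le C_jc_j$. With $\mu=2/\sqrt3$, we claim that
\[
C_j^2+\mu(c_j-C_j)\le(1+\mu)c_j^2 .
\]
If $c_j\ge C_j$, this follows from $c_j-C_j\le c_j^2$. If $c_j<C_j$, the left side is at most $C_j^2+\mu C_j(c_j-C_j)$. The claim then follows because $(1+\mu)c_j^2-\mu c_jC_j+(\mu-1)C_j^2$ is a perfect square. Now sum over $j$, and use $\sum_jc_j\ge\sum_jC_j$ (Lemma~\ref{lem:np}) and $\sum_jc_j^2\le\|C_A\|_F^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:water}}
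\begin{proof}
\emph{Step 1: the inequalities in (i) and (ii).} Let $K_+(r)=K(\min\{r,1\})$, which is nonincreasing and at most $K(r)$. Every rule has $\nu_j\le V(\varphi)/\lambda_j$. So Lemma~\ref{lem:info} gives $\sum_jK_+(V(\varphi)/\lambda_j)\le\log(1/\alpha)$, and therefore $V(\varphi)\ge\theta$.

Next choose $x_j\le1$ with $\ell(x_j)=K_+(\theta/\lambda_j)$. The resulting box rule has acceptance probability $\alpha$, and $\lambda_jx_j\le\kappa\theta$ by Lemma~\ref{lem:ell}. It therefore has $V\le\kappa\theta$ and $R\le\kappa(1-\nu^*)\theta$. Together with the slab rule, this proves both upper bounds.

For the lower bound in (ii), suppose first that $\nu_2^\dagger\ge1/2$. Then \eqref{eq:second} gives $R^*\ge(1-\nu^*)\lambda_2/(2\gamma_\alpha)$. Otherwise, Lemmas~\ref{lem:ell} and~\ref{lem:info} give
\[
\tfrac12\log(\nu_1^\dagger/\nu^*)\ge\ell(\nu^*)-\ell(\nu_1^\dagger)\ge K(1/2).
\]
So $\nu^*/\nu_1^\dagger\le\sqrt e/2<5/6$, and $R^*\ge C_1^\dagger/6=V(A_{w^*})/6\ge\theta/6$.

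\emph{Step 2: a change of measure.} Let $T=\frac12\sum_ju_j(\xi_j^2/\theta-1)$. Let $\tilde\PP$ be the law under which the $\xi_j$ are independent $\mathcal N(0,\min\{\lambda_j,\theta\})$. By \eqref{eq:theta}, $d\PP/d\tilde\PP=\alpha e^T$. Define
\[
F(x)=\PP(T\le x)/\alpha=\tilde\E[e^T\one(T\le x)],\qquad M(x)=e^{-x}F(x).
\]
The rule $A_\theta$ accepts when $T\le t$, where $F(t)=1$. Since $F(x)\le e^x$, we have $t\ge0$. The function $M$ is the $\tilde\PP$-density of $T+\mathcal E$, with $\mathcal E$ an independent standard exponential variable. In particular, $M$ has mean $1$.

Put $h=F'(t)>0$. By Lemma~\ref{lem:slack}(i), $F(x)\le e^{h(x-t)}$ for all $x$. Components with $u_j=0$ have variance $\lambda_j\le\theta$. For the others, apply Lemma~\ref{lem:slack}(ii) with $2\eta_j=u_j/(1-u_j)$ and change variables to get
\begin{equation}\label{eq:rho}
\frac{\lambda_j\nu_j}{\theta}=\int_0^\infty e^{-(1-u_j)y}F(t-u_jy)\,dy\le\int_0^\infty\min\{e^{-\min(h,1)y},\,e^{t-y}\}\,dy .
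\end{equation}
In particular, $V(A_\theta)\le\theta/\min\{h,1\}$.

\emph{Step 3: $V(A_\theta)\le3\theta$.} We may assume $h<1/3$; put $c=1-h$. Then $M(x)\le e^{-ht-cx}$ for all $x$. This envelope is a probability density on $[x_0,\infty)$, where $cx_0=-ht-\log c$, and that density is stochastically larger than $M$. Comparing means gives $1\le x_0+1/c$, that is, $ht\le h-\log c$.

The last integral in \eqref{eq:rho} equals $(1-ce^{-ht/c})/h$. Using $-\log c\le h/c$ and $i(i+2)\le3^i$,
\[
-\log(ce^{-ht/c})\le\frac{2h}c+\frac h{c^2}=\sum_{i\ge1}(i+2)h^i\le\sum_{i\ge1}\frac{(3h)^i}{i}=-\log(1-3h).
\]
So the integral is at most $3$.

\emph{Step 4: $V(A_\theta)$ for large $m$.} Put $s^2=1+m/2$ and assume $s^2\ge6$. Under $\tilde\PP$, the characteristic function of $T+\mathcal E-1$ is $\chi(\omega)e^{i\vartheta(\omega)}$, where
\begin{align*}
\chi(\omega)&=(1+\omega^2)^{-1/2}\prod_j(1+u_j^2\omega^2)^{-1/4},\\
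\vartheta(\omega)&=\arctan\omega-\omega+\tfrac12\sum_j\{\arctan(u_j\omega)-u_j\omega\}.
\end{align*}
Since $0\le u_j\le1$, Bernoulli's inequality and $|\arctan x-x|\le|x|^3/3$ give
\[
e^{-s^2\omega^2/2}\le\chi(\omega)\le(1+\omega^2)^{-s^2/2},\qquad|\vartheta(\omega)|\le s^2|\omega|^3/3 .
\]
Evaluating a beta integral shows that $\int|\omega|^k\chi\,d\omega\le Cs^{-k-1}$ for $k\le4$. Fourier inversion gives $M(1+y)=(2\pi)^{-1}\int\chi\cos(\vartheta-\omega y)\,d\omega$. Using $1-\cos x\le|x|$ and $|\sin x|\le|x|$, we obtain
\[
M(1)\ge\frac1{s\sqrt{2\pi}}-\frac C{s^2},\qquad|M'(1+y)|\le\frac{C(1+|y|)}{s^3}.
\]
So for $s$ larger than an absolute constant, $M\ge1/(3s)$ and $|M'|\le Cs^{-3}\log s$ on $[0,\log4s]$. In particular $F(\log4s)\ge4/3$, so $t$ lies in this interval. Therefore
\[
h=1+M'(t)/M(t)\ge1-Cs^{-2}\log s .
\]
By Step 2, $V(A_\theta)\le\theta\{1+Cm^{-1}\log m\}$ for all $m\ge m_0$, where $m_0$ is an absolute constant.

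\emph{Step 5: the regret of $A_\theta$.} Since $K(1-u)\ge u^2/4$, equation \eqref{eq:theta} and Lemma~\ref{lem:ell} give
\[
\ell(\nu^*)\ge\ell(\kappa\theta/\lambda_1)+(m-1)/4 .
\]
For $m>1$, Lemma~\ref{lem:ell} then yields $\nu^*\lambda_1\le\kappa\theta e^{-(m-1)/2}$. Hence
\[
R^*\ge V^*-\nu^*\lambda_1\ge\theta\{1-\kappa e^{-(m-1)/2}\}.
\]
As $R(A_\theta)\le V(A_\theta)$, Step 4 proves (iii) for large $m$.

For bounded $m$, note that $A_\theta$ is the slab rule when $\lambda_2\le\theta$. Together with Step 3, this shows that
\[
R(A_\theta)\le3(1-\nu^*)\min\{\lambda_2,\theta\}\le18\gamma_\alpha R^* .
\]
Because $\gamma_\alpha$ is bounded, (iii) follows for all $m$.

\emph{Step 6: the remaining claims.} For $\Sigma=I_d$ and $\alpha=e^{-d}$, the level $\theta$ is constant and $m\to\infty$, so $V^*/\theta\to1$. If instead $\lambda_2\le\theta$ and $\alpha\to0$, then $\theta\sim\lambda_1\alpha^2/e$, while $V^*\ge\nu^*\lambda_1\sim\lambda_1\pi\alpha^2/6$. So $V^*/\theta\to\kappa$, and both constants in (i) are optimal.

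Finally, for fixed $\Sigma$, \eqref{eq:theta} gives $\theta=O(\alpha^{2/d})$. Thus $u_j=1+O(\alpha^{2/d})$, and the first part of the proof of Proposition~\ref{prop:small} applies to $A_\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:box}}
\begin{proof}
(i) Rotate $Z$ so that $\Sigma^{-1/2}C_\varphi\Sigma^{-1/2}$ becomes diagonal, with entries $\nu_1\le\dots\le\nu_d$. Then $\nu_1\ge\nu^*$, and $\nu_j\ge v_2$ for $j\ge2$. Put $x_j=\nu^*+\kappa\gamma_\alpha(\nu_j-\nu^*)$. Clearly $x_1\ge\nu_1$. For $j\ge2$, \eqref{eq:gamma} gives
\[
x_j\ge\nu^*+(1-\nu^*)\kappa\nu_j\ge\min\{1,\kappa\nu_j\}.
\]
By Lemmas~\ref{lem:ell} and~\ref{lem:info},
\begin{equation}\label{eq:boxsum}
\sum_j\ell(x_j)\le\ell(\nu_1)+\sum_{j\ge2}K(\nu_j)\le\log(1/\alpha).
\end{equation}
Decrease $x_1$ until the first sum equals $\log(1/\alpha)$. The resulting box rule $\psi$ has acceptance probability $\alpha$ and satisfies $C_\psi-\nu^*\Sigma\preceq\kappa\gamma_\alpha(C_\varphi-\nu^*\Sigma)$.

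(ii) For the minimax rule no rotation is needed, and $x_j\le\nu^*+\kappa\gamma_\alpha R^*/\lambda_j$. So \eqref{eq:boxsum} shows that $\bar r\le\kappa\gamma_\alpha R^*$. Also $\bar r\ge R^*$, since $\bar r$ is the worst-case regret of a rule.

For sharpness, fix $z\in(0,1)$, take $\Sigma=I_d$ with $d=\lceil\log\alpha/\log z\rceil$, and let $\alpha\to0$. Then $\bar r=v_1(\alpha^{1/d})-\nu^*\to v_1(z)$. Also $\theta\to\theta_z$, where $\theta_z\in(0,1)$ solves $\theta_ze^{1-\theta_z}=z^2$, and $m\to\infty$. By Theorem~\ref{thm:water}, $R^*\le V(A_\theta)\to\theta_z$. Finally, $v_1(z)/\theta_z\to\kappa$ as $z\to0$, and $\gamma_\alpha\to1$ as $\alpha\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
\begin{proof}
(i) By homogeneity, we may restrict $\beta$ to the unit sphere. For a probability measure $\Pi$ on the sphere, let $A_\Pi=\int\beta\beta^Td\Pi$. The regret averaged over $\Pi$ is affine and continuous in each of $\varphi$ and $\Pi$, and both range over compact convex sets. The minimax theorem (Sion, 1958) gives
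\[
\min_\varphi R_n(\varphi)=\max_\Pi\Big\{L_n(A_\Pi)-\int L_n(\beta\beta^T)\,d\Pi\Big\}.
\]
Let $A_n=A_\Pi$ for a maximizing $\Pi$. Every minimizer of $R_n$ must attain $L_n(A_n)$, and Lemma~\ref{lem:np} gives the stated form.

(ii) Normalize $\lambda_1=1$, and let $L(A)=\min_\varphi\tr(AC_\varphi)$ in the Gaussian model. By Theorem~\ref{thm:exact}, the displayed formula also holds with $R^*$ and $L$ in place of $\min R_n$ and $L_n$. So it suffices to show that $L_n(A)-L(A)\to0$ for every sequence of matrices $A\succeq0$ with trace one.

By Lemma~\ref{lem:np}, $\alpha L_n(A)$ is the integral over $(0,\alpha)$ of the quantile function of $\xi_n^TA\xi_n$, and similarly for $L$. Hence $\alpha|L_n(A)-L(A)|$ is at most the Wasserstein-1 distance between $\xi_n^TA\xi_n$ and $\xi^TA\xi$. Fix an integer $J$ and write $A=B^TB+A'$, where $B$ is $J\times d$ and $B^TB$ carries the $J$ largest eigenvalues of $A$. Then $\|B\|\le1$ and $\|A'\|_F^2\le1/J$.

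\emph{The leading part.} Every subsequence has a further subsequence along which $B\Sigma B^T$ converges. The finite population central limit theorem states that the mean of a simple random sample from $y_1,\dots,y_n$, with variance $S_y^2$, is asymptotically normal when
\[
\max_i(y_i-\bar y)^2/\{n\min(p,1-p)S_y^2\}\to0
\]
(Li and Ding, 2017, Theorem 1). Apply it to each linear combination of the $BX_i$ with positive limiting variance; the other combinations vanish in probability. Then $B\xi_n$ and $B\xi$ have the same normal limit. Since $\|B\xi_n\|_2^2$ and $\|B\xi\|_2^2$ also have equal means, converging to that of the limit, their Wasserstein-1 distance tends to zero.

\emph{The remainder.} The variables $\xi_n^TA'\xi_n$ and $\xi^TA'\xi$ have equal means, and the second has variance at most $2/J$. The first equals $f(W)=W^TPW$ with $P=XA'X^T/\{np^2(1-p)^2\}$. Here $P\succeq0$, $P\mathbf 1=0$ and $\|P\|_F^2\le1/\{Jp^2(1-p)^2\}$.

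The spectral gap of the Bernoulli--Laplace chain (Diaconis and Shahshahani, 1987) gives
\[
\Var f(W)\le\frac1{2n}\sum_{i<j}\E\{f(W^{ij})-f(W)\}^2,
\]
where $W^{ij}$ swaps coordinates $i$ and $j$. Each difference is at most $2|(PW)_i-(PW)_j|+2(P_{ii}+P_{jj})$ in absolute value. Therefore
\[
\Var f(W)\le8\Big(\E\|PW\|_2^2+\sum_iP_{ii}^2\Big)\le12\|P\|_F^2 .
\]
The remainder thus adds $O(J^{-1/2})$ to the Wasserstein-1 distance, uniformly in $n$. Letting $n\to\infty$ and then $J\to\infty$ completes the proof.
\end{proof}

\end{document}
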